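\documentclass[reqno]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def \R {\mathbb{R}}
\def \Z {\mathbb{Z}}
\def \p {\partial}
\def \ep {\epsilon}
\def \om {\omega}
\def \Om {\Omega}
\def \cG {\mathcal{G}}
\def \cA {\mathcal{A}}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of flexibility and rigidity for Couette]{A short proof of flexibility and rigidity for the Couette flow in the infinite channel}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Guo, Luo and Qin proved that the Couette flow in $\R\times[-1,1]$ has nontrivial steady and traveling perturbations whose vorticity is smooth, compactly supported and arbitrarily small in $W^{s,p}$ when $s<1+\frac1p$, and that no small localized ones exist when $s>1+\frac1p$. We give short proofs of both statements. Their variational construction is replaced by one application of Schauder's fixed-point theorem, on a set of functions trapped between the indicators of two rectangles. A single induction then gives all derivative bounds together with Gevrey regularity of every order greater than one. Rigidity in the Sobolev and H\"older scales follows from one pointwise inequality on vertical lines.
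\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Couette flow $(y,0)$ is a steady solution of the 2D Euler equations in the channel $\Om=\R\times[-1,1]$. A perturbation $\om$ of its vorticity evolves according to
\begin{equation}\label{eq:euler}
\begin{cases}
\p_t\om+y\p_x\om+u\cdot\nabla\om=0,\\
u=(u^x,u^y)=\nabla^\perp\psi=(\p_y\psi,-\p_x\psi),\qquad -\Delta\psi=\om,\qquad \psi|_{\p\Om}=0.
\end{cases}
\end{equation}
We study relative equilibria, that is, solutions of the form $\om(x-ct,y)$. Their profiles satisfy
\begin{equation}\label{eq:tw}
(y-c+u^x)\,\p_x\om+u^y\,\p_y\om=0,
\end{equation}
and the steady states are those with $c=0$.

\begin{question}
In which norms can a nonzero localized solution of \eqref{eq:tw} be arbitrarily small?
\end{question}

Guo, Luo and Qin \cite{GLQ} showed that in the scale $W^{s,p}$ the answer changes at $s=1+\frac1p$. The purpose of this paper is to give a simpler proof of their result.

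\subsection{Motivation}

In the infinite channel, a shear flow without stagnation carries small perturbations away to infinity \cite{GL}. The solutions of \cite{GLQ} show that this can fail in the presence of a stagnation line.

Their construction, the only earlier one known to us, maximizes a penalized energy. One has to recover compactness, show that the constraints on the amplitude and on the support are inactive, bound a Lagrange multiplier from below, and deduce the size of the support from that bound. Regularity then comes from iterated Schauder estimates and a Gevrey regularity theorem for nonlinear elliptic equations. We show that all of these steps can be dropped if the width of the vortex is prescribed from the start.

\subsection{Existence of relative equilibria}

Steady states and traveling waves are treated together.

\begin{theorem}[Flexibility]\label{thm:flex}
Let $c\in(-1,1)$. There are constants $M>1$ and $\ep_0>0$, depending only on $c$, and nonzero solutions $\om_\ep\in C_c^\infty(\operatorname{int}\Om)$ of \eqref{eq:tw}, $0<\ep\le\ep_0$, such that
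\begin{equation}\label{eq:flex-sob}
\|\om_\ep\|_{W^{s,p}}\lesssim_{s,p,c}|\log\ep|\,\ep^{1+\frac1p-s}\qquad\text{for all } s\ge0,\ 1\le p\le\infty.
\end{equation}
In particular, $\om_\ep\to0$ in $W^{1+\frac1p-\delta,p}$ as $\ep\to0$, for all $0<\delta\le1$ and $1\le p\le\infty$. The family has the following further properties.
\begin{itemize}
\item Anisotropic support:
\begin{equation}\label{eq:flex-supp}
\supp\om_\ep\subset\{|x|\le|\log\ep|^{-1},\ |y-c|\le M^2\ep\}.
\end{equation}
\item Quantitative Gevrey regularity: for every $\delta>0$ there is $R=R(\delta,c)$ such that, for all $k\ge0$ and all multi-indices $\beta$ with $|\beta|=k$,
\begin{equation}\label{eq:flex-gev}
\|\p^\beta\om_\ep\|_{L^\infty}\le M|\log\ep|\,\ep^{1-k}R^k(k!)^{1+\delta}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{thm:flex} contains the flexibility theorem of \cite{GLQ} and its corollary on traveling waves. Those results assert, for each $\delta\in(0,1]$, the existence of a family in the Gevrey class $G^{1+\delta}$ which tends to zero in $W^{1+\frac1p-\delta,p}$, has support of width $O(|\log\ep|^{-1})$ and height $O(\ep|\log\ep|^{1/2})$, and satisfies $\|\nabla^k\om_\ep\|_{L^\infty}\lesssim_{k,\delta}\ep^{1-\delta-k}$. Here the height is $O(\ep)$, the loss $\ep^{-\delta}$ becomes a logarithm, and one family serves for all $\delta$.
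\end{remark}

\subsection{Triviality of relative equilibria}

With the convention $W^{1+\alpha,\infty}=C^{1,\alpha}$, the next statement contains both rigidity theorems of \cite{GLQ}.

\begin{theorem}[Rigidity: Sobolev and H\"older scales]\label{thm:rigid}
Let $1<p\le\infty$ and $s>1+\frac1p$. There is $\ep_*=\ep_*(s,p)>0$ such that every solution of \eqref{eq:tw}, with any speed $c\in\R$, which satisfies
\[
\|\om\|_{W^{s,p}(\Om)}\le\ep_*
\]
is independent of $x$. In particular, $\om=0$ if $p<\infty$ or if $\om\in L^2(\Om)$.
\end{theorem}

\subsection{Related results}

\subsubsection*{Flexibility and rigidity near shear flows}
In the periodic channel, Lin and Zeng \cite{LZ} found the threshold $H^{3/2}$ for the existence of non-shear steady states near the Couette flow. Castro and Lear \cite{CL} constructed smooth traveling waves below the same threshold. Steady vortices in a planar shear flow had been obtained by Burton and Emamizadeh \cite{BE} by maximizing over rearrangements. In the infinite channel, Huang, Xie and Zhang \cite{HXZ} recently used a min--max method to find non-shear steady states whose far field has no stagnation point.

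Our construction keeps several features of \cite{GLQ}: negative vorticity in a thin layer, a Gevrey function relating it to the stream function, and Steiner symmetry. The reduction of a thin layer in Couette flow to a problem on a line also underlies the formal theory of vorticity defects \cite{BCY}. Our rigidity proof follows \cite{LZ,GLQ} in dividing \eqref{eq:tw} by the horizontal speed. The use of H\"older continuity to integrate the resulting singularity is from \cite[Lemma 4]{LZ}. The reference point $y_*$ and the restriction to vertical lines are as in \cite{GLQ}.

\subsubsection*{Fixed-point methods for steady flows}
The closest precedent for our method is the construction of the Sadovskii vortex patch by Huang and Tong \cite{HT}. They fix the width of the patch, read off the unknown speed at its endpoint, and use Schauder's theorem on even monotone boundary curves lying between two barriers. We use the same ideas with the vorticity itself as the unknown. In a thin layer the barriers can be rectangles, and their invariance can be checked directly.

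\subsection{Main ideas of the proof}

\subsubsection*{Flexibility via a fixed point}
Let $\cG$ be the inverse of $-\Delta$ with Dirichlet conditions, and let $f$ be a smooth step function. Then $\om=-\mu\theta$ solves \eqref{eq:tw} as soon as
\[
\theta=f\Big(\ep^{-2}\big(\mu\,\cG\theta-\tfrac12(y-c)^2-\alpha\big)\Big)
\]
for some constant $\alpha$. We choose $\alpha=\mu\,\cG\theta(a,c)$, where $a$ is the desired half-width. Monotonicity in $|x|$ then confines the right-hand side to $|x|\le a$.

If $\theta$ occupies a layer of height $h$, then $\mu\,\cG\theta-\alpha$ has size $\mu ah$, so the right-hand side occupies a layer of height about $\sqrt{\mu ah}$. The square root makes layers with $h\ll\mu a$ grow and layers with $h\gg\mu a$ shrink. This is why, for $\mu\sim\ep/a$, there is an invariant set between two rectangles of height comparable to $\ep$.

\subsubsection*{Rigidity via the critical layer}
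On each vertical line, the product $u^y\p_y\om$ vanishes where $|y-c+u^x|$ is smallest. We use the H\"older continuity of this product, without asking which factor vanishes. This bounds $\p_x\om$ in $L^p_xL^1_y$ by a small multiple of itself. No energy estimate or maximal function is needed, and $p=\infty$ is covered by the same argument.

\subsection{Organization of the paper}
\begin{itemize}
\item Section \ref{sec:prelim} states the textbook facts we use and proves three linear estimates.
\item Section \ref{sec:exist} derives Theorem \ref{thm:flex} from the existence of a fixed point, Proposition \ref{prop:fixed}. That proposition is proved in Section \ref{sec:fixed}.
\item Section \ref{sec:rigid} proves Theorem \ref{thm:rigid}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
We write $I=[-1,1]$ and $z=(x,y)$. The measure of a set $Q$ is $|Q|$ and its indicator is $1_Q$. A function on $\Om$ is \emph{Steiner symmetric} if, for each $y$, it is even in $x$ and non-increasing for $x\ge0$. Implicit constants never depend on $\ep$ or on the half-width $a$.

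We use Schauder's fixed-point theorem in the following form \cite[Corollary 11.2]{GT}: a continuous map of a nonempty closed convex subset of a Banach space into itself has a fixed point if its image is precompact.

\subsection{Function spaces}
Let $0<t<1$, and let $E$ be $I$ or $\Om$, of dimension $n$. For $p<\infty$ set
\[
[g]_{W^{t,p}(E)}^p=\int_E\int_E\frac{|g(w)-g(w')|^p}{|w-w'|^{n+tp}}\,dw\,dw',
\]
and for $p=\infty$ use the H\"older seminorm of exponent $t$. For an integer $k\ge0$, the norm of $W^{k+t,p}$ is $\|g\|_{W^{k,p}}+[\nabla^kg]_{W^{t,p}}$. We write $C^t=W^{t,\infty}$, and note that $\|gh\|_{C^t}\le\|g\|_{C^t}\|h\|_{C^t}$. In mixed norms such as $L^p_xC^t_y$, the norm in $y\in I$ is taken first. The Gevrey class $G^\sigma$ consists of the smooth functions with $\|\p^\beta g\|_{L^\infty}\le C^{|\beta|+1}(|\beta|!)^\sigma$ for some $C$ and all $\beta$.

For rigidity we need the standard Sobolev embeddings (see \cite{DPV,Tr}). For $1<p\le\infty$, $0<\gamma<1-\frac1p$ and $s\ge1+\frac1p+\gamma$, they give
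\begin{equation}\label{eq:embed}
W^{s,p}(\Om)\hookrightarrow W^{1+\frac1p+\gamma,p}(\Om)\hookrightarrow C^\gamma(\Om),
\qquad W^{\frac1p+\gamma,p}(I)\hookrightarrow C^\gamma(I).
\end{equation}

\subsection{The stream function and the Green function}
The stream function is
\[
\psi(z)=\cG\om(z)=\int_\Om G(x-x',y,y')\,\om(z')\,dz'.
\]
Separation of variables in the orthonormal basis $e_n(y)=\sin\frac{n\pi(y+1)}2$ of $L^2(I)$ gives
\begin{equation}\label{eq:G-series}
G(X,y,y')=\sum_{n\ge1}\frac{e^{-n\pi|X|/2}}{n\pi}\,e_n(y)\,e_n(y').
\end{equation}
Summing with $\sum_{n\ge1}\frac{\rho^n}n\cos n\tau=-\frac12\log(1-2\rho\cos\tau+\rho^2)$, we obtain
\begin{equation}\label{eq:G-closed}
\begin{gathered}
G(X,y,y')=\Gamma(X,y-y')-\Gamma(X,y+y'+2),\\
\Gamma=-\frac1{4\pi}\log D,\qquad D(X,Y)=\cosh\frac{\pi X}2-\cos\frac{\pi Y}2=2\Big|\sinh\frac{\pi(X+iY)}4\Big|^2.
\end{gathered}
\end{equation}
Hence $|\nabla\Gamma|=\frac18|\coth\frac{\pi(X+iY)}4|\lesssim1+\dist(X+iY,4i\Z)^{-1}$. For $y,y'\in I$, both $y-y'$ and $y+y'+2$ are at distance at least $|y-y'|$ from $4\Z$. Therefore
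\begin{equation}\label{eq:grad-Gamma}
|\nabla\Gamma(x-x',y-y')|+|\nabla\Gamma(x-x',y+y'+2)|\lesssim1+|z-z'|^{-1}\qquad(z,z'\in\Om).
\end{equation}

Differentiating \eqref{eq:G-closed}, we find for $r>0$
\begin{equation}\label{eq:K}
K(r,y,y'):=-\p_rG(r,y,y')=\frac{\sinh\frac{\pi r}2\,\cos\frac{\pi y}2\,\cos\frac{\pi y'}2}{4\,D(r,y-y')\,D(r,y+y'+2)}\ge0.
\end{equation}
For $0<r\le2$ and $c\in(-1,1)$ this kernel satisfies
\begin{equation}\label{eq:K-bounds}
K(r,c,y')\lesssim\frac1r\quad\text{for }y'\in I,\qquad
K(r,c,y')\gtrsim_c\frac1r\quad\text{if }|y'-c|\le\min\Big\{r,\frac{1-|c|}2\Big\}.
\end{equation}
The upper bound follows from \eqref{eq:grad-Gamma}. For the lower bound, the numerator in \eqref{eq:K} is $\gtrsim_c r$, while $D(r,c-y')\lesssim r^2$ and $D(r,c+y'+2)\lesssim1$.

Finally, $G\ge0$ and $\cG1=\frac12(1-y^2)$, so $\cG$ is bounded on every $L^p(\Om)$. For rigidity we also use the classical Schauder estimate
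\begin{equation}\label{eq:schauder}
\|\nabla^2\cG\om\|_{L^\infty(\Om)}\lesssim_\gamma\|\om\|_{C^\gamma(\Om)}\qquad(0<\gamma<1),
\end{equation}
obtained by applying \cite[Theorems 4.6 and 4.11]{GT} on discs and half-discs of fixed size.

\subsection{Technical lemmas}
Only the first of the following lemmas is used for flexibility.

\begin{lemma}\label{lem:grad}
Let $k\ge0$, and let $\theta\in C^k(\Om)$ be supported in a closed rectangle $Q\subset[-1,1]\times(-1,1)$. Then $\cG\theta\in C^{k+1}(\Om)$, and with an absolute constant $C_G$,
\[
\|\nabla\p^\beta\cG\theta\|_{L^\infty}\le C_G|Q|^{1/2}\|\p^\beta\theta\|_{L^\infty}\qquad(|\beta|\le k).
\]
\end{lemma}

\begin{proof}
Extend $\theta$ by zero to $\R^2$ and put $\tilde\theta(x,y)=\theta(x,-2-y)$. By \eqref{eq:G-closed}, $\cG\theta=\Gamma*(\theta-\tilde\theta)$ on $\Om$. Since $\Gamma\in W^{1,1}_{\rm loc}(\R^2)$, this function is $C^{k+1}$. Let $\nabla$ fall on $\Gamma$ and $\p^\beta$ on $\theta-\tilde\theta$. Then \eqref{eq:grad-Gamma} gives
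\[
|\nabla\p^\beta\cG\theta(z)|\lesssim\|\p^\beta\theta\|_{L^\infty}\int_Q\big(1+|z-z'|^{-1}\big)\,dz'\lesssim|Q|^{1/2}\|\p^\beta\theta\|_{L^\infty},
\]
where we split the integral at $|z-z'|=|Q|^{1/2}$ and used $|Q|\le4$.
\end{proof}

\begin{lemma}\label{lem:mixed}
If $1<p\le\infty$ and $0<\gamma<1-\frac1p$, then $\|\cG g\|_{L^\infty_xC^\gamma_y}\lesssim_{p,\gamma}\|g\|_{L^p_xL^1_y}$.
\end{lemma}

\begin{proof}
We have $|e_n|\le1$ and $\|e_n\|_{C^\gamma}\lesssim n^\gamma$. By \eqref{eq:G-series} and H\"older's inequality in $x'$,
\[
\|\cG g(x,\cdot)\|_{C^\gamma}\lesssim\sum_{n\ge1}n^{\gamma-1}\int_\R e^{-\frac{n\pi}2|x-x'|}\|g(x',\cdot)\|_{L^1}\,dx'
\lesssim\sum_{n\ge1}n^{\gamma-2+\frac1p}\,\|g\|_{L^p_xL^1_y}.
\]
The last series converges.
\end{proof}

The third lemma is a standard Fubini property. We include the usual averaging proof.

\begin{lemma}\label{lem:slice}
If $1<p\le\infty$, $0<\gamma<1-\frac1p$ and $t=\frac1p+\gamma$, then $\|g\|_{L^p_xC^\gamma_y}\lesssim_{p,\gamma}\|g\|_{W^{t,p}(\Om)}$.
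\end{lemma}

\begin{proof}
The case $p=\infty$ is trivial, so let $p<\infty$. Put $z_i=(x,y_i)$ for $i=1,2$, and $d=|y_1-y_2|$. Average the triangle inequality over the points $w$ of a square with side $[z_1,z_2]$, which lies in $\Om$. This gives
\[
\frac{|g(z_1)-g(z_2)|^p}{d^{1+tp}}\lesssim\sum_{i=1,2}\int_\Om|g(z_i)-g(w)|^p\,\frac{1_{\{|z_i-w|\le2d\}}}{d^{3+tp}}\,dw.
\]
In the $i$-th term, the integral of the last fraction over $y_{3-i}$ is $\lesssim|z_i-w|^{-2-tp}$. Integrating over $x,y_1,y_2$ therefore yields
\[
\int_\R[g(x,\cdot)]^p_{W^{t,p}(I)}\,dx\lesssim[g]^p_{W^{t,p}(\Om)}.
\]
Now apply the last embedding in \eqref{eq:embed} for almost every $x$.
\end{proof}

\section{Existence of steady solutions and traveling waves}\label{sec:exist}

We fix, once and for all, a smooth non-decreasing \emph{vorticity function} $f:\R\to[0,1]$ such that
\begin{equation}\label{eq:f}
f=0\ \text{ on }(-\infty,1],\qquad f=1\ \text{ on }[2,\infty),\qquad\|f^{(j)}\|_{L^\infty}\le B_\delta^{\,j}\,(j!)^{1+\delta}
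\end{equation}
for all $j\ge0$ and $\delta>0$, with constants $B_\delta\ge1$.

Such a function comes from a classical construction \cite[Theorem 1.3.5]{Ho}. If $\ell_0\ge\ell_1\ge\dots>0$ have sum $1$, then the infinite convolution $\chi$ of the functions $\ell_i^{-1}1_{[0,\ell_i]}$ is a smooth probability density supported in $[0,1]$, and $|\chi^{(j)}|\le2^j/(\ell_0\cdots\ell_j)$. Take $\ell_i$ proportional to $(i+2)^{-1}\log^{-2}(i+2)$. Then $\ell_i^{-1}\lesssim_\delta(i+1)^{1+\delta}$ for every $\delta>0$, so $f(\tau)=\int_{-\infty}^{\tau-1}\chi$ satisfies \eqref{eq:f}.

Fix $c\in(-1,1)$. We work with parameters $M>1$ and $a,\ep>0$ subject to
\begin{equation}\label{eq:params}
2\ep\le a\le1,\qquad M^2\ep\le\frac{1-|c|}2,\qquad 2C_GM^2\sqrt{\ep/a}\le1,
\end{equation}
and with the two rectangles
\[
Q_-=\{|x|\le a/2,\ |y-c|\le\ep\},\qquad Q_+=\{|x|\le a,\ |y-c|\le M^2\ep\}.
\]
For continuous $\theta$ supported in $Q_+$, define
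\begin{equation}\label{eq:U}
U_\theta(x,y)=\frac M{a\ep}\big(\cG\theta(x,y)-\cG\theta(a,c)\big)-\frac{Y^2}2,\qquad Y=\frac{y-c}\ep.
\end{equation}
Since $|Q_+|=4M^2a\ep$, Lemma \ref{lem:grad} and \eqref{eq:params} show that, for $\theta\in C^{|\beta|}$,
\begin{equation}\label{eq:thin}
\ep\,\big\|\nabla\p^\beta\big(U_\theta+\tfrac12Y^2\big)\big\|_{L^\infty(\Om)}=\frac Ma\|\nabla\p^\beta\cG\theta\|_{L^\infty(\Om)}\le\|\p^\beta\theta\|_{L^\infty}.
\end{equation}

\begin{proposition}\label{prop:fixed}
There is $M=M(c)>1$ such that, whenever \eqref{eq:params} holds, some continuous function $\theta$ on $\Om$ satisfies
\[
1_{Q_-}\le\theta\le1_{Q_+}\qquad\text{and}\qquad\theta=f(U_\theta)\quad\text{in }\Om.
\]
\end{proposition}

The proposition is proved in Section \ref{sec:fixed}.

\begin{proof}[Proof of Theorem \ref{thm:flex} assuming Proposition \ref{prop:fixed}]
Take $M=M(c)$ and $a=|\log\ep|^{-1}$. Then \eqref{eq:params} holds for $0<\ep\le\ep_0(c)$. Let $\theta$ be given by the proposition, write $U=U_\theta$, and set
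\[
\om_\ep=-\frac{M\ep}a\,\theta=-M\ep|\log\ep|\,\theta.
\]
This function is nonzero and satisfies \eqref{eq:flex-supp}.

\medskip
\noindent\textbf{Step 1. The equation.}
If $\theta\in C^k$, then $U\in C^{k+1}$ by Lemma \ref{lem:grad}, and so $\theta=f(U)\in C^{k+1}$. Thus $\theta$ is smooth. By \eqref{eq:U}, the stream function $\psi=\cG\om_\ep$ satisfies
\[
\psi+\tfrac12(y-c)^2=-\ep^2U+\text{constant}.
\]
Hence $(y-c+u^x,u^y)=-\ep^2\nabla^\perp U$. This vector is orthogonal to $\nabla\om_\ep$, because $\om_\ep$ is a function of $U$. So \eqref{eq:tw} holds.

\medskip
\noindent\textbf{Step 2. Derivatives of all orders.}
Fix $\delta>0$ and put
\[
B=B_\delta,\qquad R=\frac{4M^2B}{1-2^{-\delta}},\qquad |g|_k=\ep^k\max_{|\beta|=k}\sup_{Q_+}|\p^\beta g|.
\]
We claim that
\begin{equation}\label{eq:claim}
|f^{(j)}(U)|_k\le B^jR^k\big((j+k)!\big)^{1+\delta}\qquad\text{for all }j,k\ge0.
\end{equation}
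The proof is an induction on $k$ of the usual majorant type. For $k=0$, the claim follows from \eqref{eq:f}.

Suppose that it holds for all orders up to $k$ and all $j$. The case $j=0$ gives $|\theta|_i\le R^i(i!)^{1+\delta}$ for $i\le k$. Also $|\frac12Y^2|_{i+1}\le M^2$ for all $i\ge0$. So \eqref{eq:thin} yields
\[
|U|_{i+1}\le|\theta|_i+M^2\le2M^2R^i(i!)^{1+\delta}\qquad(0\le i\le k).
\]
Apply the Leibniz rule to $\nabla\big(f^{(j)}(U)\big)=f^{(j+1)}(U)\nabla U$. With $n=j+k+1$, we get
\begin{align*}
|f^{(j)}(U)|_{k+1}&\le\sum_{i=0}^k\binom ki\,|f^{(j+1)}(U)|_{k-i}\,|U|_{i+1}\\
&\le2M^2B^{j+1}R^k\sum_{i=0}^k\binom ki\big((n-i)!\,i!\big)^{1+\delta}\\
&\le2M^2B^{j+1}R^k(n!)^{1+\delta}\sum_{i=0}^n\binom ni^{-\delta},
\end{align*}
using $\binom ki\le\binom ni$ in the last line. Since $\binom ni\ge2^{\min\{i,n-i\}}$, the last sum is at most $2/(1-2^{-\delta})$. By the choice of $R$, this proves \eqref{eq:claim} for $k+1$.

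As $\theta=f(U)$ vanishes outside $Q_+$, the case $j=0$ of \eqref{eq:claim} gives \eqref{eq:flex-gev}.

\medskip
\noindent\textbf{Step 3. Sobolev norms.}
Let $A_k=|\log\ep|\,\ep^{1+\frac1p-k}$. Since $|Q_+|\lesssim\ep$, the bound \eqref{eq:flex-gev} gives $\|\om_\ep\|_{W^{k,p}}\lesssim A_k$. This is \eqref{eq:flex-sob} for integer $s$.

For $s=k+t$ with $0<t<1$, extend $g=\nabla^k\om_\ep$ by zero to $\R^2$. The integer bounds of orders $k$ and $k+1$ give
\[
\|g(\cdot+h)-g\|_{L^p}\lesssim A_k\min\{1,|h|/\ep\}\qquad(h\in\R^2).
\]
If $p<\infty$, integrate the $p$-th power against $|h|^{-2-tp}\,dh$. If $p=\infty$, divide by $|h|^t$. In both cases $[g]_{W^{t,p}}\lesssim A_k\ep^{-t}$, which completes the proof of \eqref{eq:flex-sob}.
\end{proof}

\section{Fixed-point construction of the profile}\label{sec:fixed}

We now prove Proposition \ref{prop:fixed}. The conditions \eqref{eq:params} are assumed throughout.

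\subsection{The admissible class}
Let
\[
\cA=\{\theta\in C(\Om):\ 1_{Q_-}\le\theta\le1_{Q_+},\ \theta\text{ is Steiner symmetric}\}.
\]
This is a closed convex subset of the Banach space of bounded continuous functions on $\Om$. It is nonempty, since it contains the product of a trapezoidal function of $x$ and a trapezoidal function of $y$.

\subsection{Bounds on the stream function}
We only need to estimate $\cG\theta$ on the line $y=c$.

\begin{lemma}\label{lem:line}
There is $C_0\ge1$, depending on $c$ but not on $M$, $a$ or $\ep$, with the following property. For every $\theta\in\cA$, the function $\phi=\cG\theta$ is Steiner symmetric, and
\[
\phi(a/2,c)-\phi(a,c)\ge\frac{a\ep}{C_0},\qquad\phi(0,c)-\phi(a,c)\le C_0M^2a\ep.
\]
\end{lemma}

\begin{proof}
Since $G(X,y,y')=\int_{|X|}^\infty K(r,y,y')\,dr$, Tonelli's theorem gives
\begin{equation}\label{eq:window}
\phi(x,y)=\int_I\int_0^\infty K(r,y,y')\,W_r(x,y')\,dr\,dy',\qquad W_r(x,y')=\int_{x-r}^{x+r}\theta(x',y')\,dx'.
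\end{equation}
Each $W_r$ is Steiner symmetric. Indeed, it is even in $x$, and for $x\ge0$ we have $|x-r|\le x+r$, so that
\[
\p_xW_r(x,y')=\theta(x+r,y')-\theta(x-r,y')\le0.
\]
As $K\ge0$, it follows that $\phi$ is Steiner symmetric.

For the lower bound, note that $W_r(a/2,y')-W_r(a,y')\ge0$ for all $r$ and $y'$. We may therefore keep only the region $a/2\le r\le a$, $|y'-c|\le\ep$ in \eqref{eq:window}. In this region both intervals of integration have right endpoint at least $a$, and $[a/2-r,a-r]\subset[-a/2,a/2]$. Hence
\[
W_r(a/2,y')-W_r(a,y')=\int_{a/2-r}^{a-r}\theta(x',y')\,dx'=\frac a2.
\]
The region has area $a\ep$, and $K(r,c,y')\gtrsim_c1/a$ on it by \eqref{eq:K-bounds} and \eqref{eq:params}. This proves the lower bound.

For the upper bound, $W_r(0,y')-W_r(a,y')\le2r$, so its product with $K(r,c,y')$ is $\lesssim1$ for $r\le2a$, by \eqref{eq:K-bounds}. The difference vanishes when $r\ge2a$, since both intervals then contain $[-a,a]$. It also vanishes when $|y'-c|>M^2\ep$. The remaining region has area $4M^2a\ep$, and the upper bound follows.
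\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Proposition \ref{prop:fixed}]
Set $M=4C_0$, and define $T\theta=f(U_\theta)$ for $\theta\in\cA$.

\medskip
\noindent\textbf{Step 1. $T$ maps $\cA$ into itself.}
The function $T\theta$ is continuous and takes values in $[0,1]$. It is Steiner symmetric, because $U_\theta$ is and $f$ is non-decreasing. Lemma \ref{lem:line} gives
\[
U_\theta(x,c)\ge4\ \text{ if }|x|\le\frac a2,\qquad U_\theta(x,c)\le0\ \text{ if }|x|\ge a,\qquad U_\theta(x,c)\le\frac{M^4}4\ \text{ for all }x.
\]
To leave the line $y=c$, we use \eqref{eq:thin} with $\beta=0$:
\[
\big|U_\theta(x,y)+\tfrac12Y^2-U_\theta(x,c)\big|\le|Y|.
\]
On $Q_-$ we have $|Y|\le1$. So $U_\theta\ge4-\frac32>2$ there, and $T\theta=1$. Outside $Q_+$ we have $|x|>a$ or $|Y|>M^2$. Since $|Y|\le1+\frac14Y^2$, in either case
\[
U_\theta(x,y)\le U_\theta(x,c)+1-\tfrac14Y^2\le1,
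\]
and $T\theta=0$. Thus $T\theta\in\cA$.

\medskip
\noindent\textbf{Step 2. Continuity and compactness.}
The map $T$ is continuous in the supremum norm, because $f$ is Lipschitz and $\cG$ is bounded on $L^\infty$. By \eqref{eq:thin}, $|\nabla U_\theta|\le(1+M^2)/\ep$ on $Q_+$. So the functions $T\theta$, $\theta\in\cA$, are uniformly Lipschitz and supported in $Q_+$. By the Arzel\`a--Ascoli theorem, $T(\cA)$ is precompact. Schauder's theorem now gives $\theta\in\cA$ with $T\theta=\theta$.
\end{proof}

\section{Rigidity: non-existence}\label{sec:rigid}

In this section implicit constants depend only on $s$ and $p$.

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
By \eqref{eq:embed}, we may lower $s$ and assume that $s=1+\frac1p+\gamma$ with $0<\gamma<1-\frac1p$. Put
\[
F=y-c+u^x,\qquad N=\|\p_x\om\|_{L^p_xL^1_y}.
\]
The number $N$ is finite, since $\p_x\om\in L^p(\Om)$. By \eqref{eq:embed} and \eqref{eq:schauder}, $\|\nabla u\|_{L^\infty}\lesssim\ep_*$. Thus $\p_yF\ge\frac12$ if $\ep_*$ is small. Since $\cG$ commutes with translations in $x$, we have $u^y=-\cG\p_x\om$, and Lemma \ref{lem:mixed} gives
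\begin{equation}\label{eq:uy}
\|u^y\|_{L^\infty_xC^\gamma_y}\lesssim N.
\end{equation}

By Lemma \ref{lem:slice}, for almost every $x$ the function $\nabla\om(x,\cdot)$ has a representative in $C^\gamma(I)$. For almost every $x$, moreover, equation \eqref{eq:tw} holds for almost every $y$. Fix an $x$ with both properties and omit it from the notation. By continuity,
\[
h:=u^y\,\p_y\om=-F\,\p_x\om\qquad\text{at every }y\in I.
\]
Let $y_*$ minimize $|F|$ on $I$. Since $\p_yF\ge\frac12$, we have $|F(y)|\ge\frac12|y-y_*|$, and either $F(y_*)=0$ or $y_*=\pm1$. In the latter case $u^y(y_*)=0$ by the boundary condition. In both cases $h(y_*)=0$, and so for $y\ne y_*$
\[
|\p_x\om(y)|=\frac{|h(y)-h(y_*)|}{|F(y)|}\le2\,\|u^y\|_{C^\gamma(I)}\,\|\p_y\om\|_{C^\gamma(I)}\,|y-y_*|^{\gamma-1}.
\]
The integral of $|y-y_*|^{\gamma-1}$ over $I$ is at most $2/\gamma$. We integrate in $y$, take the $L^p$ norm in $x$, and use \eqref{eq:uy} and Lemma \ref{lem:slice}:
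\[
N\lesssim\|u^y\|_{L^\infty_xC^\gamma_y}\,\|\p_y\om\|_{L^p_xC^\gamma_y}\lesssim\ep_*N.
\]
For small $\ep_*$ this forces $N=0$, so $\om$ is independent of $x$. Such a function belongs to $L^q(\Om)$ with $q<\infty$ only if it is zero.
\end{proof}

\end{document}
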